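# Lipschitz harmonic functions on groups and a converse to Kleiner's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that if the Lipschitz harmonic functions on a finitely generated group form a finite-dimensional space, then every elementary amenable quotient is virtually nilpotent and has finitely generated kernel. It follows that an arbitrary finitely generated group is virtually nilpotent exactly when this dimension is bounded over its finitely generated subgroups. The harmonic functions are built from actions on real trees and on hyperbolic space, by means of a Hardy inequality. We also note that the uniform diffusive bound of Lee and Peres holds for groups acting on a Hadamard space without a fixed point, and hence for all infinite linear groups.

## 1. Introduction

Let $\Gamma$ be a finitely generated group. Call a probability measure $\mu$ on $\Gamma$ *admissible* if it is symmetric and its support $S$ is finite and generates $\Gamma$. Join $x$ to $xs$ for $s\in S$, and let $\operatorname{dist}$ be the resulting word metric. A function $f:\Gamma\to\mathbb R$ is *harmonic* if
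$$\Delta f(x):=f(x)-\sum_{s\in S}\mu(s)f(xs)=0\qquad\text{for all }x .$$
We write $\mathcal L(\Gamma,\mu)$ for the space of Lipschitz harmonic functions.

Lee and Peres [11] obtain their diffusive lower bound from an equivariant harmonic map into Hilbert space, whose coordinates lie in $\mathcal L(\Gamma,\mu)$. The same space drives Kleiner's proof of Gromov's theorem [9], where the key step is that polynomial growth makes it finite-dimensional. Benjamini, Duminil-Copin, Kozma and Yadin [1] and Meyerovitch and Yadin [13] raised the question of the converse. Our main theorem concerns what finite-dimensionality forces in an arbitrary group.

**Theorem 1.1.** *Suppose that $\dim\mathcal L(\Gamma,\mu)<\infty$ for some admissible $\mu$. If $N$ is a normal subgroup such that $\Gamma/N$ is elementary amenable, then $\Gamma/N$ is virtually nilpotent and $N$ is finitely generated.*

Together with Kleiner's theorem, the case $N=\{e\}$ gives the following.

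**Corollary 1.2.** *A finitely generated elementary amenable group is virtually nilpotent if and only if $\dim\mathcal L(\Gamma,\mu)<\infty$.*

If subgroups are taken into account, no hypothesis on $\Gamma$ is needed.

**Theorem 1.3.** *A finitely generated group $\Gamma$ is virtually nilpotent if and only if there is $K<\infty$ such that every finitely generated subgroup $H\le\Gamma$ has an admissible measure $\nu$ with $\dim\mathcal L(H,\nu)\le K$.*

Both theorems rest on a link with the Bieri–Neumann–Strebel invariant $\Sigma^1$, whose definition is recalled in Section 2.1.

**Theorem 1.4.** *Suppose that a finite-index subgroup $\Lambda\le\Gamma$ has a nonzero homomorphism $\chi:\Lambda\to\mathbb R$ outside $\Sigma^1(\Lambda)$. Then $\dim\mathcal L(\Gamma,\mu)=\infty$ for every admissible $\mu$. This applies whenever $[\Lambda,\Lambda]$ is not finitely generated.*

The idea is easiest to see when $\Lambda=\Gamma$. The hypothesis says that the half-spaces $\{\chi>\theta\}$ are disconnected. For a component $U$, the function $(\chi-\theta)\mathbf 1_U$ is Lipschitz, and it is harmonic except along the boundary of $U$. We want to correct it without changing its slope inside $U$.

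When $\chi$ has dense image, this boundary has no cocompact symmetry, and correcting one component at a time gives no control of the gradient. So we treat all pairs $(\theta,U)$ together. They form a real tree with a $\Gamma$-invariant length measure. Branching in this tree yields a Hardy inequality, and hence a correction of finite energy. Finite energy bounds the gradient and leaves the slopes unchanged.

In Section 4 we turn to the rate of escape. Lee and Peres prove $\mathbb E[\operatorname{dist}(X_0,X_t)^2]\ge t/d$ on infinite amenable transitive graphs of degree $d$. They ask whether a bound with a universal constant holds without amenability [11, Question 2.7].

**Theorem 1.5.** *Suppose that $\Gamma$ acts by isometries on a complete CAT(0) space without a fixed point. Then simple random walk on every Cayley graph of $\Gamma$ of degree $d$ satisfies*
$$\mathbb E[\operatorname{dist}(X_0,X_t)^2]\ge t/d\qquad\text{for all }t\ge0 .$$
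*This includes every finitely generated group with an infinite linear quotient.*

These results fall short of the general problems behind them. We do not answer the question of Lee and Peres for all groups, and we do not prove their conjecture on finite graphs [11, Conjecture 2.5]. Nor do we prove that $\dim\mathcal L(\Gamma,\mu)<\infty$ alone forces an arbitrary group to be virtually nilpotent. Remark 3.5 describes the cases that remain.

### 1.1. Related work

Meyerovitch and Yadin [13] proved the converse of Kleiner's theorem for virtually solvable groups and for linear groups. They assume more, namely that all harmonic functions of linear growth form a finite-dimensional space. Their functions are limits of exit probabilities on subgroups of affine groups, and they left the Lipschitz version open for solvable groups [13, Section 2.3]. Corollary 1.2 settles it for finitely supported measures. We use their algebraic reduction in Corollary 2.7.

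Tointon [18] extended their construction to show that the space of *all* harmonic functions is finite-dimensional only on virtually cyclic groups. Meyerovitch, Perl, Tointon and Yadin [12] computed the dimensions on virtually nilpotent groups.

The conclusions of Theorem 1.1 parallel theorems of Chou [5] and Rosset [15] for groups of subexponential growth. The tree in Section 2.1 is a version of the one in Brown's description of $\Sigma^1$ [4]. Lemma 3.4 is Kleiner's argument.

Theorem 1.5 is a short application of existing ideas. Harmonic maps into CAT(0) spaces go back to Korevaar and Schoen [10], and the growth of the $t$-step energy was used by Gromov [6] and by Izeki, Kondo and Nayatani [8]. We record the resulting bound with its constant.

## 2. Harmonic functions from branching actions

Fix an admissible $\mu$, a finite-index subgroup $\Lambda\le\Gamma$ and a nonzero homomorphism $\chi:\Lambda\to\mathbb R$. Let $T\ni e$ be a set of representatives for $\Lambda\backslash\Gamma$, and write each $x\in\Gamma$ as $x=\gamma(x)\tau(x)$ with $\gamma(x)\in\Lambda$ and $\tau(x)\in T$. The letter $C$ denotes constants depending only on the fixed data.

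**Lemma 2.1.** *There is a Lipschitz harmonic function $h$ on $\Gamma$ with $h(e)=0$ and $h(\gamma x)=\chi(\gamma)+h(x)$ for all $\gamma\in\Lambda$, $x\in\Gamma$.*

*Proof.* Put $h_0(x)=\chi(\gamma(x))$. The increment $h_0(xs)-h_0(x)$ depends only on $(\Lambda x,s)$. It changes sign under the involution
$$(\Lambda x,s)\mapsto(\Lambda xs,s^{-1}).\tag{1}$$
Hence $\Delta h_0$ is a function on $\Lambda\backslash\Gamma$ with sum zero. That graph is finite and connected, so $\Delta h_0=\Delta h_1$ for some $\Lambda$-invariant $h_1$. Take $h=h_0-h_1+h_1(e)$. It has only finitely many distinct increments. ∎

Fix such an $h$, and fix $L$ with $|h(xs)-h(x)|<L$ for all $x\in\Gamma$ and $s\in S$.

**Definition 2.2.** A *branching action* consists of a measure-preserving action of $\Lambda$ on a $\sigma$-finite space $(\Omega,m)$, a measurable set $Z\subseteq\Omega$, an element $t\in\Lambda$ with $\chi(t)>0$, and measurable functions $\beta:\Omega\to\mathbb R$ and $\kappa:\Gamma\times\Omega\to[0,1]$. We require
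$$\beta(\gamma w)=\chi(\gamma)+\beta(w),\qquad \kappa(\gamma x,\gamma w)=\kappa(x,w)\qquad(\gamma\in\Lambda),$$
together with the following four conditions.

- **(B1)** There are $a,b\in\Lambda$ such that $aZ$ and $bZ$ are disjoint subsets of $Z$.
- **(B2)** $|\kappa(xs,w)-\kappa(x,w)|\le Ce^{\beta(w)-h(x)}$ for all $x\in\Gamma$, $s\in S$ and $w\in\Omega$.
- **(B3)** For each $y\in\Gamma$ there is $C_y$ such that, for every integer $j\ge0$, the set
$$E_j(y)=\{w:\ \kappa(y,w)>0,\ \ j\le h(y)-\beta(w)<j+1\}$$
has measure at most $C_y$ and lies in $t^{-n}Z$ for some $0\le n\le C_y(1+j)$.
- **(B4)** There is a set $B$ of finite measure, on which $\beta$ is bounded, with two properties. First, $\int_B\kappa(t^n,w)\,dm$ equals a constant $c>0$ for all $n\ge0$. Second, $\kappa(gt^n,\cdot)$ vanishes on $B$ whenever $n\ge0$ and $g\in\Lambda$ satisfies $gZ\cap Z=\emptyset$.

**Theorem 2.3.** *If a branching action exists, then $\dim\mathcal L(\Gamma,\mu)=\infty$.*

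We work with measurable functions $u:\Gamma\times\Omega\to\mathbb R$ satisfying $u(\gamma x,\gamma w)=u(x,w)$ for $\gamma\in\Lambda$. Write $u_x=u(x,\cdot)$, and let $\mathcal H$ be the Hilbert space of such functions with
$$\|u\|^2=\sum_{x\in T}\|u_x\|_{L^2(m)}^2<\infty .$$
Let $\Delta$ act in the first variable. By the involution (1), it is a bounded self-adjoint operator on $\mathcal H$, and
$$\mathcal E(u):=\langle\Delta u,u\rangle=\frac12\sum_{x\in T}\sum_{s\in S}\mu(s)\|u_{xs}-u_x\|_{L^2(m)}^2 .$$
The norm of $u_{xs}-u_x$ depends only on $(\Lambda x,s)$. Therefore
$$\|u_x-u_y\|_{L^2(m)}\le C\operatorname{dist}(x,y)\sqrt{\mathcal E(u)}\qquad(x,y\in\Gamma).\tag{2}$$

**Lemma 2.4** (Hardy inequality). *For $u\in\mathcal H$, $x\in\Gamma$ and $g\in\Lambda$,*
$$\|u_x\|_{L^2(gZ)}\le C\,(1+\operatorname{dist}(x,g))\sqrt{\mathcal E(u)} .$$

*Proof.* Define $Q\psi=\frac12(\psi\circ a+\psi\circ b)$ on $L^2(m)$. By (B1), the sets $\omega Z$ are pairwise disjoint as $\omega$ ranges over the $2^n$ words of length $n$ in $a$ and $b$. Jensen's inequality gives
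$$\|Q^n\psi\|_{L^2(Z)}^2\le2^{-n}\sum_\omega\int_{\omega Z}\psi^2\,dm\le2^{-n}\|\psi\|_{L^2(m)}^2 .$$
Take $\varphi=u_e$. Since $\varphi\circ a=u_{a^{-1}}$ and $\varphi\circ b=u_{b^{-1}}$, inequality (2) yields $\|\varphi-Q\varphi\|_{L^2(m)}\le C\sqrt{\mathcal E(u)}$. The identity $\varphi=\sum_{n\ge0}Q^n(\varphi-Q\varphi)$ holds in $L^2(Z)$, so
$$\|u_e\|_{L^2(Z)}\le C\sqrt{\mathcal E(u)}\sum_{n\ge0}2^{-n/2}.$$
By invariance, $\|u_g\|_{L^2(gZ)}=\|u_e\|_{L^2(Z)}$. Now apply (2) to $u_x-u_g$. ∎

*Proof of Theorem 2.3.* We start from the invariant function
$$F(x,w)=(h(x)-\beta(w))_+\,\kappa(x,w),\qquad\text{and put }\rho=\Delta F .$$
Write $r=h(x)-\beta(w)$. If $r\ge L$, harmonicity of $h$ gives
$$\rho(x,w)=\sum_{s}\mu(s)\,(h(xs)-\beta(w))\,(\kappa(x,w)-\kappa(xs,w)),$$
so $|\rho(x,w)|\le C(1+r)e^{-r}$ by (B2). If $|r|<L$, then $|\rho(x,w)|\le2L$. If $r\le-L$, then $\rho(x,w)=0$. The same three cases show that
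$$|F(xs,w)-F(x,w)|\le C\qquad\text{for all }x,s,w .\tag{3}$$

The function $\rho_x$ is supported on the sets $E_j(y)$ with $j\ge0$ and $\operatorname{dist}(x,y)\le1$. On $E_j(y)$ it is bounded by $C(1+j)e^{-j}$. As $T$ is finite, (B3) shows that $\rho\in\mathcal H$. Combining (B3), Cauchy–Schwarz and Lemma 2.4, we obtain
$$|\langle\rho,u\rangle|\le C\sum_{j\ge0}(1+j)^2e^{-j}\sqrt{\mathcal E(u)}\le C\sqrt{\mathcal E(u)}\qquad(u\in\mathcal H).$$

For $\varepsilon>0$, let $v^\varepsilon=(\varepsilon+\Delta)^{-1}\rho\in\mathcal H$. Then
$$\varepsilon\|v^\varepsilon\|^2+\mathcal E(v^\varepsilon)=\langle\rho,v^\varepsilon\rangle\le C\sqrt{\mathcal E(v^\varepsilon)},$$
and consequently
$$\mathcal E(v^\varepsilon)\le C,\qquad\|\varepsilon v^\varepsilon\|\le C\sqrt\varepsilon .\tag{4}$$

Put $g_k=a^kb$ for $k\ge0$. By (B1), the sets $g_kZ$ are pairwise disjoint. Define
$$f_l^\varepsilon(x)=\int_{g_lB}\big[(F-v^\varepsilon)_x-(F-v^\varepsilon)_e\big]\,dm .$$
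By (2), (3) and (4), these functions are Lipschitz uniformly in $\varepsilon$, and they vanish at $e$. Also
$$\Delta f_l^\varepsilon(x)=\int_{g_lB}\varepsilon v^\varepsilon_x\,dm\longrightarrow0\qquad(\varepsilon\to0).$$
So along a subsequence, $f_l^\varepsilon$ converges pointwise to some $f_l\in\mathcal L(\Gamma,\mu)$.

It remains to compute the slope of $f_l$ along the sequence $(g_kt^n)_{n\ge0}$. By invariance and (B4),
$$\int_{g_lB}F(g_kt^n,w)\,dm=\int_BF(g_l^{-1}g_kt^n,w)\,dm=\delta_{kl}\,c\,\chi(t)\,n+O(1).$$
For the correction, invariance gives
$$\int_{g_lB}\big(v^\varepsilon_{g_kt^n}-v^\varepsilon_{g_k}\big)\,dm=\int_\Omega(v^\varepsilon_t-v^\varepsilon_e)\,M_n\,dm,\qquad M_n=\sum_{i=0}^{n-1}\mathbf 1_{t^{-i}g_k^{-1}g_lB}.$$
Since $\beta$ is bounded on $B$ and $\chi(t)>0$, we have $M_n\le C$. Also $\int M_n\,dm=n\,m(B)$. By (2), (4) and Cauchy–Schwarz, the correction is $O(\sqrt n)$ uniformly in $\varepsilon$. Thus
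$$\lim_{n\to\infty}\frac{f_l(g_kt^n)}{n}=\delta_{kl}\,c\,\chi(t),$$
and $f_0,f_1,\dots$ are linearly independent. ∎

### 2.1. Trees

Let $\Lambda$ be finitely generated. A nonzero homomorphism $\chi:\Lambda\to\mathbb R$ belongs to $\Sigma^1(\Lambda)$ if $\{\chi\ge0\}$ spans a connected subgraph of a Cayley graph of $\Lambda$. This does not depend on the finite generating set. We use the following theorem of Bieri, Neumann and Strebel [2]; see [16] for this form of the definition.

**(BNS)** *A subgroup $N$ with $[\Lambda,\Lambda]\le N\le\Lambda$ is finitely generated if and only if every nonzero $\chi:\Lambda\to\mathbb R$ vanishing on $N$ belongs to $\Sigma^1(\Lambda)$.*

The next criterion is standard. By a component of $\{h>\theta\}$ we mean a component of the subgraph that this set spans in the Cayley graph of $\Gamma$.

**Lemma 2.5.** *Suppose that for some $\theta$, all $\gamma\in\Lambda$ with $\chi(\gamma)\ge0$ lie in one component of $\{h>\theta\}$. Then $\chi\in\Sigma^1(\Lambda)$.*

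*Proof.* Choose $t\in\Lambda$ with $\chi(t)>0$, and generate $\Lambda$ by $(TST^{-1}\cap\Lambda)\cup\{t^{\pm1}\}$. The map $x\mapsto\gamma(x)$ sends paths in $\{h>\theta\}$ to paths in $\{\chi>\theta-C\}$.

Let $\chi(\gamma)\ge0$, and fix $n\ge1$ with $n\chi(t)\ge C-\theta$. Join $e$ to $t^{-n}\gamma t^n$ inside $\{\chi>\theta-C\}$, and translate this path by $t^n$. Preceding it by $e,t,\dots,t^n$ and following it by $\gamma t^n,\gamma t^{n-1},\dots,\gamma$ gives a path from $e$ to $\gamma$ inside $\{\chi\ge0\}$. ∎

*Proof of Theorem 1.4.* Let $\Omega$ be the set of pairs $(\theta,U)$ with $\theta\in\mathbb R$ and $U$ a component of $\{h>\theta\}$. Labelling $U$ by its first vertex in a fixed enumeration of $\Gamma$ identifies $\Omega$ with a Borel subset of $\mathbb R\times\Gamma$. Give it the measure
$$\int\phi\,dm=\int_{\mathbb R}\sum_U\phi(\theta,U)\,d\theta .$$
The action $\gamma(\theta,U)=(\theta+\chi(\gamma),\gamma U)$ preserves $m$. Set
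$$\beta(\theta,U)=\theta,\qquad\kappa(x,(\theta,U))=\mathbf 1_U(x).$$
If $h(x)-\theta\ge L$, then $x$ and its neighbors lie in the same component. This gives (B2).

Choose $t\in\Lambda$ with $\chi(t)>0$, and choose $\theta_0$ so that $e$ and $t$ lie in one component of $\{h>\theta_0+1\}$. That component then contains $t^n$ for all $n\ge0$. Let $U_0$ be the component of $e$ in $\{h>\theta_0\}$, and put
$$Z=\{(\theta,U):\theta\ge\theta_0,\ U\subseteq U_0\}.$$
Any two components, at any levels, are nested or disjoint. Hence $gZ\cap Z=\emptyset$ if and only if $gU_0\cap U_0=\emptyset$.

The set $t^{-n}U_0$ is the component of $e$ in $\{h>\theta_0-n\chi(t)\}$. These sets increase to $\Gamma$, and $tZ\subseteq Z$. Each $E_j(y)$ has measure at most $1$. It lies in $t^{-n}Z$ once $y\in t^{-n}U_0$ and $\theta_0-n\chi(t)\le h(y)-j-1$. This gives (B3).

For (B4), take $B=\{(\theta,U):\theta_0\le\theta\le\theta_0+1,\ e\in U\}$. Then $\kappa(t^n,\cdot)=1$ on $B$. If $gZ\cap Z=\emptyset$, then $gt^n\in gU_0$ lies outside $U_0$, so $\kappa(gt^n,\cdot)=0$ on $B$.

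Finally, since $\chi\notin\Sigma^1(\Lambda)$, Lemma 2.5 provides $\gamma\in\Lambda\setminus U_0$ with $\chi(\gamma)\ge0$. The connected set $\gamma U_0$ lies in $\{h>\theta_0\}$ and contains $\gamma$. So it misses $U_0$, and $\gamma Z\cap Z=\emptyset$. For $n$ large we have $\gamma\in t^{-n}U_0$, whence $\gamma Z\subseteq t^{-n}Z$. Therefore $a=t^n$ and $b=t^n\gamma$ satisfy (B1).

Theorem 2.3 now applies. The last assertion of Theorem 1.4 follows from (BNS). ∎

### 2.2. Affine actions

All subgroups of a polycyclic group are finitely generated, so Theorem 1.4 says nothing about such groups. For them we replace the tree by hyperbolic $3$-space.

**Theorem 2.6.** *Suppose that a finite-index subgroup $\Lambda\le\Gamma$ acts on $\mathbb C$ by affine maps $\gamma z=\lambda(\gamma)z+\sigma(\gamma)$, with no common fixed point and with $|\lambda|\not\equiv1$. Then $\dim\mathcal L(\Gamma,\mu)=\infty$.*

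*Proof.* Put $\chi=-\log|\lambda|$, and choose $t$ with $\chi(t)>0$. After a translation of $\mathbb C$ we may assume that $t$ fixes $0$. Let
$$\Omega=\mathbb C\times\mathbb R,\qquad dm=e^{2\theta}\,dz\,d\theta,\qquad\gamma(z,\theta)=(\gamma z,\theta+\chi(\gamma)),$$
where $dz$ is area measure. The action preserves $m$. Write $p(x)=\gamma(x)\cdot0$, and set
$$\beta(z,\theta)=\theta,\qquad\kappa(x,(z,\theta))=\big(1-e^\theta|p(x)-z|\big)_+ .$$
The elements $\gamma(x)^{-1}\gamma(xs)$ range over a finite set, so $|p(xs)-p(x)|\le Ce^{-h(x)}$. This gives (B2).

Let $D$ be the closed unit disc and $Z=D\times[0,\infty)$. Then
$$t^{-n}Z=e^{n\chi(t)}D\times[-n\chi(t),\infty).$$
On $E_j(y)$ we have $h(y)-j-1<\theta\le h(y)-j$ and $|z-p(y)|<e^{-\theta}$. So $m(E_j(y))\le\pi$, and (B3) holds.

For (B4), take $B=\frac12D\times[1,2]$. We have $p(t^n)=0$, so $\int_B\kappa(t^n,\cdot)\,dm$ is positive and independent of $n$. If $gZ\cap Z=\emptyset$, then $p(gt^n)=g\cdot0\notin D$. Hence $e^\theta|p(gt^n)-z|\ge e/2>1$ on $B$.

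Some $\gamma\in\Lambda$ moves $0$. Multiplying it on the left by a power of $t$, we may assume $0<|\gamma\cdot0|<1$. For large $n$, the elements $a=t^n$ and $b=\gamma t^n$ are contractions that map $D$ to disjoint discs inside $D$. This gives (B1), and Theorem 2.3 applies. ∎

**Corollary 2.7.** *If $\dim\mathcal L(\Gamma,\mu)<\infty$, then every virtually polycyclic quotient of $\Gamma$ is virtually nilpotent.*

*Proof.* We use a theorem of Groves [7], in the form given in [13, Section 3]. It says that a finitely generated solvable group that is not virtually nilpotent has a finite-index subgroup mapping onto a group of affine maps of some field $k$, with image not virtually abelian.

If the corollary failed, a finite-index subgroup $\Lambda\le\Gamma$ would therefore map onto such an affine group $H$, with $H$ polycyclic. Its translation subgroup $A$ is nontrivial and finitely generated. Its group of multipliers is infinite and finitely generated, so it contains some $\lambda_0$ that is not a root of unity.

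Since $\lambda_0A=A$, the group $A$ is infinite. Thus $k$ has characteristic zero, and $\lambda_0$ is an algebraic integer. By Kronecker's theorem, $\lambda_0$ has a complex conjugate root of its minimal polynomial with modulus different from $1$. Embed the field generated by the coefficients of $H$ into $\mathbb C$, sending $\lambda_0$ to that root. Since $A\ne0$, the resulting action has no fixed point. This contradicts Theorem 2.6. ∎

## 3. The converse to Kleiner's theorem

### 3.1. Finite generation of kernels

We first pass from the commutator subgroup to the whole lower central series $\Lambda_1=\Lambda$, $\Lambda_{k+1}=[\Lambda_k,\Lambda]$.

**Lemma 3.1.** *If $\Lambda$ and $[\Lambda,\Lambda]$ are finitely generated, then so is every $\Lambda_k$.*

*Proof.* Suppose that $k\ge2$ and that $H=\Lambda_k$ is finitely generated. By (BNS), it suffices to show that every nonzero $\chi:H\to\mathbb R$ vanishing on $\Lambda_{k+1}$ belongs to $\Sigma^1(H)$. Such a $\chi$ is invariant under conjugation by $\Lambda$.

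Fix a Cayley graph of $H$. For $y\in H$ with $\chi(y)\ge0$, let $d(y)$ be the infimum of $\max(-\chi)$ over paths from $e$ to $y$. Conjugation by a generator of $\Lambda$ preserves $\chi$ and sends neighbors to points at bounded distance. So there is $C_0$ with
$$d(gyg^{-1})\le d(y)+C_0|g|_\Lambda\qquad(g\in\Lambda),$$
where $|\cdot|_\Lambda$ is word length in $\Lambda$.

Some iterated commutator $[x_1,\dots,x_k]$ of generators of $\Lambda$ has nonzero $\chi$-value. The element $[x_1^n,\dots,x_k^n]$ has $n^k$ times that value, and its length in $\Lambda$ is $O(n)$. Since $k\ge2$, we can choose $z\in H$ with $\chi(z)\ge C_0|z|_\Lambda+1$. Fix a path from $e$ to $z$, and let $d_0$ be the maximum of $-\chi$ along it.

Now join $e$ to $y$ in three pieces. Go from $e$ to $z$ along the fixed path. Next go from $z$ to $yz$ along the $z$-translate of a path from $e$ to $z^{-1}yz$. Finally go from $yz$ to $y$ along the $y$-translate of the fixed path, reversed. This shows that
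$$d(y)\le\max\{d_0,\ d(z^{-1}yz)-\chi(z)\}\le\max\{d_0,\ d(y)-1\}.$$
Hence $d(y)\le d_0$ for all such $y$. Lemma 2.5, applied to the group $H$ with $h=\chi$, gives $\chi\in\Sigma^1(H)$. ∎

**Corollary 3.2.** *If $\dim\mathcal L(\Gamma,\mu)<\infty$ and $\Gamma/N$ is virtually nilpotent, then $N$ is finitely generated.*

*Proof.* Choose a finite-index subgroup $\Lambda\ge N$ with $\Lambda/N$ nilpotent, so that $\Lambda_k\le N$ for some $k$. By Theorem 1.4 and Lemma 3.1, $\Lambda_k$ is finitely generated. So is $N/\Lambda_k$, as a subgroup of a finitely generated nilpotent group. ∎

### 3.2. Applications

We recall the hierarchy of elementary amenable groups in the form given by Osin [14], refining Chou [5]. Let $EG_0$ consist of the finite groups and the abelian groups. Let $EG_{\alpha+1}$ consist of the directed unions of groups in $EG_\alpha$, together with the groups having a normal subgroup in $EG_\alpha$ with quotient in $EG_0$. Take unions at limit ordinals. Each $EG_\alpha$ is closed under subgroups, and every elementary amenable group lies in one of them.

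*Proof of Theorem 1.1.* Put $G=\Gamma/N$. Among the normal subgroups $M$ of $G$ with $G/M$ virtually nilpotent, choose one lying in $EG_\alpha$ with $\alpha$ minimal. By Corollary 3.2, applied to its preimage in $\Gamma$, the group $M$ is finitely generated.

Suppose that $\alpha>0$. Then $\alpha$ is a successor. As $M$ is finitely generated, it has a normal subgroup $M_1\in EG_{\alpha-1}$ with $M/M_1$ finite or abelian. In the finite case, let $M_2$ be the intersection of all subgroups of $M$ of index at most $[M:M_1]$. In the abelian case, let $M_2=[M,M]$.

In both cases $M_2$ is normal in $G$ and contained in $M_1$, and $G/M_2$ is virtually polycyclic. By Corollary 2.7, $G/M_2$ is virtually nilpotent. This contradicts the minimality of $\alpha$.

Thus $M$ is finite or finitely generated abelian, and $G$ is virtually polycyclic. Corollary 2.7 shows that $G$ is virtually nilpotent. Corollary 3.2 then shows that $N$ is finitely generated. ∎

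Theorem 1.3 needs two known facts.

**Lemma 3.3** ([12, Theorem 1.6]). *Suppose that $H$ is finitely generated with a nilpotent subgroup $H_0$ of finite index, and that $\nu$ is admissible. Then the harmonic functions of at most linear growth on $H$ form a space of dimension $1+\operatorname{rank}(H_0/[H_0,H_0])$.*

**Lemma 3.4.** *If $H$ is infinite and $\dim\mathcal L(H,\nu)<\infty$, then a finite-index subgroup of $H$ has infinite abelianization.*

*Proof.* A nonamenable group carries an infinite-dimensional space of bounded harmonic functions [13, Lemma 1.2 and Proposition 1.3]. So $H$ is amenable, and [11, Theorem 3.1] provides a nonconstant $f\in\mathcal L(H,\nu)$.

Left translation on $\mathcal L(H,\nu)/\mathbb R$ preserves the Lipschitz norm, so the image of $H$ lies in a compact Lie group. By the Tits alternative this image is virtually solvable, and hence virtually abelian. If it is infinite, we are done.

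Otherwise the kernel $H_0$ has finite index. For $\gamma\in H_0$, the difference $f(\gamma x)-f(x)$ is independent of $x$ and defines a homomorphism $H_0\to\mathbb R$. If this homomorphism vanished, $f$ would take finitely many values, and so be constant by the maximum principle. ∎

*Proof of Theorem 1.3.* If $\Gamma$ is virtually nilpotent, Lemma 3.3 bounds all the dimensions by one plus its Hirsch length.

Conversely, assume the uniform bound. We construct finitely generated normal subgroups $\Gamma=N_0\ge N_1\ge\cdots$ with virtually polycyclic quotients. If $N_i$ is infinite, Lemma 3.4 gives a characteristic finite-index subgroup $\Lambda\le N_i$ with infinite abelianization. Put $N_{i+1}=[\Lambda,\Lambda]$. It is finitely generated by Theorem 1.4 applied to $N_i$, and $\Gamma/N_{i+1}$ has larger Hirsch length than $\Gamma/N_i$.

If some $N_i$ is finite, then $\Gamma$ is virtually polycyclic and Corollary 2.7 finishes the proof. Otherwise, Corollary 2.7 shows that finite-index subgroups of $\Gamma$ have torsion-free nilpotent quotients $G$ of arbitrarily large Hirsch length.

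A maximal abelian normal subgroup $A\cong\mathbb Z^r$ of such a $G$ is its own centralizer. So $G/A$ embeds in $GL_r(\mathbb Z)$ as a unipotent group, and $G$ has Hirsch length at most $r(r+1)/2$. Hence $r$ can be made arbitrarily large.

Lifts of a basis of $A$ generate a subgroup $H\le\Gamma$ that maps onto $\mathbb Z^r$. Homomorphisms to $\mathbb R$ are Lipschitz and harmonic, so $\dim\mathcal L(H,\nu)\ge r+1$ for every admissible $\nu$. This contradicts the uniform bound. ∎

**Remark 3.5** (What remains). Suppose that $\dim\mathcal L(\Gamma,\mu)<\infty$ but $\Gamma$ is not virtually nilpotent. Run the construction above, using Corollaries 2.7 and 3.2 to keep each $N_i$ finitely generated. There are two possibilities. Either $\Gamma$ has virtually nilpotent quotients of unbounded Hirsch length, all with finitely generated kernels. Or it has an infinite finitely generated normal subgroup, with virtually nilpotent quotient, in which every finite-index subgroup has finite abelianization. Our methods exclude neither case.

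## 4. The rate of escape

Let $S$ be a symmetric generating set of size $d$, and let $(X_t)$ be simple random walk started at $e$. Suppose that $\Gamma$ acts by isometries on a complete CAT(0) space $(Y,\varrho)$. For $p\in Y$, let $q$ be the barycenter of the points $sp$ with $s\in S$, and put
$$E(p)=\frac1d\sum_{s\in S}\varrho(p,sp)^2,\qquad\delta(p)=\varrho(p,q).$$
The variance inequality [17] states that
$$\frac1d\sum_{s\in S}\varrho(y,sp)^2\ge\varrho(y,q)^2+\frac1d\sum_{s\in S}\varrho(q,sp)^2\qquad(y\in Y).\tag{5}$$
Taking $y=p$ shows that $\delta(p)^2\le E(p)$. The next estimate is a nonlinear counterpart of [11, Theorem 2.1], and it holds for finite groups as well.

**Theorem 4.1.** *For every $p\in Y$ with $E(p)>0$,*
$$\mathbb E[\operatorname{dist}(X_0,X_t)^2]\ge\frac1d\left(t-t(t+1)\frac{\delta(p)}{\sqrt{E(p)}}\right).$$

*Proof.* Write $E=E(p)$, $\delta=\delta(p)$ and $R_t=\varrho(p,X_tp)$. By the triangle inequality in $L^2$, the last term of (5) is at least $(\sqrt E-\delta)^2$. Applying (5) with $y=X_t^{-1}p$ gives
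$$\mathbb E[R_{t+1}^2\mid X_t]\ge(R_t-\delta)_+^2+(\sqrt E-\delta)^2\ge R_t^2+E-2\delta(R_t+\sqrt E).$$
Since $\mathbb E[R_t]\le t\sqrt E$, summing over time yields
$$\mathbb E[R_t^2]\ge tE-t(t+1)\delta\sqrt E .$$
Each generator moves $p$ by at most $\sqrt{dE}$, so $R_t^2\le dE\operatorname{dist}(X_0,X_t)^2$. ∎

**Lemma 4.2.** *If the action has no fixed point, then $\inf_p\delta(p)^2/E(p)=0$.*

*Proof.* Suppose that $\delta(p)^2\ge\varepsilon E(p)$ for all $p$ and some $\varepsilon>0$. Let $p'$ be the midpoint of $p$ and $q$. Then $sp'$ is the midpoint of $sq$ and $sp$, so convexity of the metric gives
$$\varrho(p',sp')\le\tfrac12\big(\varrho(p,sq)+\varrho(q,sp)\big).$$
Square, average over $s$, and use $S=S^{-1}$. By (5) with $y=p$,
$$E(p')\le\frac1d\sum_s\varrho(q,sp)^2\le E(p)-\delta(p)^2\le(1-\varepsilon)E(p).$$
Also $\varrho(p,p')\le\frac12\sqrt{E(p)}$. Iterating $p\mapsto p'$ therefore produces a Cauchy sequence. Its limit has energy zero, so it is a fixed point. ∎

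*Proof of Theorem 1.5.* The bound follows from Theorem 4.1 and Lemma 4.2.

Suppose that $\Gamma$ has an infinite image in $GL_n$ over a field. Regard this image as a subgroup of $SL_{n+1}$. Its matrix entries form an infinite subset of a finitely generated integral domain. By [3, Lemma 2.1], that domain embeds in a local field $k$ in such a way that this subset is unbounded. The group $SL_{n+1}(k)$ acts with compact stabilizers on its symmetric space or Bruhat–Tits building, which is a complete CAT(0) space. Hence $\Gamma$ fixes no point of it. ∎
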